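\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{}{0.0em}{}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\TB}{T_{\text{BKT}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Entropy and vortex unbinding in two-dimensional ultracold Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A thin superfluid layer loses its coherence when vortices and antivortices unbind, at a temperature fixed by the superfluid density. For strongly interacting fermions this density is usually estimated from quasiparticle spectra and an assumed vortex core energy. The best exact constraint, that it cannot exceed the total density, limits the Berezinskii-Kosterlitz-Thouless temperature to one eighth of the Fermi energy. Here we show that, at any interaction strength, the normal density is at least $T^2s^2/(m\Theta)$, where $s$ is the entropy density and $\Theta$ is an equal-time average that stays finite for contact interactions. Consequently the critical temperature lies strictly below one eighth of the Fermi energy throughout the BCS-BEC crossover. The inequality starts a monotonic sequence of bounds, built from equilibrium correlations, which converges to the exact superfluid density and critical temperature whenever two-fluid hydrodynamics holds. Neither quasiparticles nor a core energy enter.
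\end{abstract}

Thermal fluctuations destroy off-diagonal long-range order in two dimensions (2D) \cite{mermin,hohenberg}, but superfluidity survives as long as vortices remain bound to antivortices. They unbind at the Berezinskii-Kosterlitz-Thouless (BKT) temperature $\TB$ \cite{berezinskii,kosterlitz}, where the superfluid density $n_s$ drops to zero from a value proportional to $\TB$ \cite{nelson}. This transition has been studied in atomic Bose gases \cite{hadzibabic} and in attractive Fermi gases \cite{ries,murthy}. In the latter, the ratio of the two-body binding energy $\epsilon_B$ to the Fermi energy $\epsilon_F$ can be tuned from the BCS regime to the BEC regime.

The asymptotic behavior of $\TB$ is known at both ends of this crossover \cite{petrov,fisher,prokofev}, but there is no small parameter in between. Bighin and Salasnich \cite{bighin} obtained $n_s$ and $\TB$ at all couplings by inserting Gaussian-level spectra in Landau's formula and running the Kosterlitz renormalization group. Their scheme treats the excitations as independent and requires a choice of the vortex core energy, which they point out as an open problem. Quantum Monte Carlo calculations have since been carried out \cite{he,ramachandran}, and Ref.~\cite{he} finds a maximum of $\TB$ close to $\epsilon_F/8$. A recent functional renormalization group treatment gives values from $0.07\,\epsilon_F$ at a local maximum to $0.15\,\epsilon_F$ on the BCS side \cite{chen}.

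The strongest exact statement that we know of is $\TB\le\epsilon_F/8$. It was noted in Ref.~\cite{bighin} and established in general by Hazra, Verma and Randeria \cite{hazra}, who suggested that strong interactions can saturate it. It rests on $n_s\le n$, with $n$ the total density. Existing refinements do not improve this inequality for a uniform gas. Variational bounds of the Leggett type \cite{leggett,paramekanti} need broken translation invariance, the zero-temperature sum-rule bound of Ref.~\cite{dalfovo} concerns finite wave vectors, and the tighter curves of Ref.~\cite{shi} rely on an expansion around a saddle point.

In the present work we improve $n_s\le n$ and $\TB\le\epsilon_F/8$ at every coupling. The idea is to twist the phase while pushing the normal component backwards with a local shift of time. The normal component carries the entropy, so the energy saved is controlled by a thermodynamic quantity.

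\section*{Results}

\subsection{Phase stiffness and conserved densities}

We set $\hbar=k_B=1$ and $\beta=1/T$. A balanced two-component gas of fermions of mass $m$, with $\epsilon_F=\pi n/m$, is described by
\beq
K=H-\mu N=\sum_i\left(\frac{p_i^2}{2m}-\mu\right)+\sum_{i<j}V_{ij}\;.
\eeq
The potential $V_{ij}$ acts between opposite spins and has range $r_0$. The contact interaction is the limit $r_0\to0$ at fixed $\epsilon_B$. Averages are grand canonical, and the thermodynamic limit is taken first.

The static susceptibility
\beq
\chi(A,B)=\int_0^\beta\dd\tau\,\langle e^{\tau K}\,\delta A^\dagger\, e^{-\tau K}\,\delta B\rangle\;,\qquad \delta A=A-\langle A\rangle\;,
\eeq
is a positive scalar product. For Hermitian $C$ the $\tau$ integral gives $\chi([K,C],B)=\langle[C,B]\rangle$. The Schwarz inequality then yields Bogoliubov's inequality,
\beq
|\langle[C,B]\rangle|^2\le\langle[C,[K,C]]\rangle\;\chi(B,B)\;.
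\label{bog}
\eeq
For a field $c(\mathbf r)$ we write $c[f]=\int\dd^2\mathbf r\,f c$, and we take $f=\cos(\mathbf q\cdot\mathbf r)$ with $q\to0$.

We use the following standard properties of a BKT superfluid \cite{nelson,martin}.
\begin{itemize}
\item[(i)] On scales larger than the bound vortex pairs, the pairing field $\Delta$ has a smooth phase $\theta$ with free energy $(J/2)\int(\nabla\theta)^2$. Here $J=n_s/(4m)$ is the fully renormalized stiffness. Hence $\chi(\theta[f],\theta[f])\simeq\int f^2/(Jq^2)$.
\item[(ii)] A local, number-conserving density $c$ with conserved total charge $C$ acts on $\theta$ at long wavelength as $C$ does:
\[
\langle[c[f],\theta[f]]\rangle\Big/\!\int f^2\;\to\;\langle[C,\theta]\rangle\;.
\]
Operators evolved for a finite time count as local.
\item[(iii)] Every superfluid state obeys the Nelson-Kosterlitz inequality $T\le\pi J/2$.
\end{itemize}
We also take thermal averages to be continuous in $T$ and $\epsilon_B$, as they are across a BKT transition.

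Two charges are relevant. Since $\Delta$ removes two particles, $\ii[N,\theta]=-2$. In equilibrium the phase does not precess under $K$, so that $\langle[K,\theta]\rangle=0$. This is the Josephson relation, recalled in the Methods. Therefore any density $c$ with total charge $N+\lambda K$ twists the phase by the same amount, whatever the real number $\lambda$. The energy cost of the twist is measured by
\beq
\mathcal F[c]=\lim_{q\to0}\frac{\langle[c[f],[K,c[f]]]\rangle}{\int(\nabla f)^2}\;\ge0\;.
\label{cost}
\eeq
Applying Eq.~(\ref{bog}) to $c[f]$ and $\theta[f]$ gives $4\le\mathcal F[c]/J$, that is
\beq
n_s\le m\,\mathcal F[c]\;.
\label{var}
\eeq
For the number density $\hat n$ the $f$-sum rule gives $\mathcal F[\hat n]=n/m$, and we recover $n_s\le n$.

\subsection{Entropy bound on the superfluid density}

We now use the freedom in $\lambda$. Let $\hat h$ be a heat density, meaning a local density whose total charge is $K$. We take
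\beq
\hat h[f]=\sum_i\left[\frac{\mathbf p_i\cdot f(\mathbf X_i)\,\mathbf p_i}{2m}-\mu f(\mathbf X_i)\right]+\sum_{i<j}\frac{f(\mathbf X_i)+f(\mathbf X_j)}{2}\,V_{ij}\;,
\label{heat}
\eeq
where $\mathbf X_i$ is the point to which the energy of particle $i$ is assigned. For a potential of finite range one may set $\mathbf X_i=\mathbf r_i$. The operator $\hat h[f]$ advances time by a position-dependent amount, as in Luttinger's treatment of thermal transport \cite{luttinger}.

We show in the Methods that
\beq
\mathcal F[\hat n+\lambda\hat h]=\frac nm+2\lambda\,\frac{Ts}{m}+\lambda^2\,\Theta\;,\qquad \Theta=\mathcal F[\hat h]\;,
\label{quad}
\eeq
where $s$ is the exact entropy per unit area. Inserting Eq.~(\ref{quad}) in Eq.~(\ref{var}) and choosing $\lambda=-Ts/(m\Theta)$, we obtain our central result:
\beq
\boxed{\;n_s\le n-\frac{T^2s^2}{m\,\Theta}\;.}
\label{main}
\eeq
The quantity $\Theta$ is the equal-time average of a local operator. It is the heat analogue of the $f$-sum, known from the sum rule for the thermal conductivity \cite{shastry}. A different inequality, between thermal and electric stiffnesses of flat-band superconductors, appears in Ref.~\cite{buthenhoff}. We are not aware of an earlier derivation of Eq.~(\ref{main}).

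Contact interactions need care. With $\mathbf X_i=\mathbf r_i$, $\Theta$ diverges as $\ln(1/r_0)$ and the improvement is lost. In the Methods we give an explicit choice of $\mathbf X_i$, which assigns the energy of a close pair to its center of mass, and for which $\Theta$ stays finite as $r_0\to0$. From here on we use that choice.

It is instructive to compare with Landau's theory \cite{landau}. Consider independent excitations with energy $E$, group velocity $\mathbf v$ and thermal occupation $\mathcal N(E)$. Summing over branches and wave vectors, per unit area,
\beq
mn_n=-\sum\mathcal N'\,k_x^2\;,\qquad Ts=-\sum\mathcal N'\,k_xEv_x\;,\qquad \Theta=-\sum\mathcal N'\,E^2v_x^2\;,
\label{landau}
\eeq
where $n_n=n-n_s$ and $\mathcal N'=\dd\mathcal N/\dd E$. In this model Eq.~(\ref{main}) is the Schwarz inequality. Our derivation shows that it survives interactions between excitations, Landau damping and screening by vortex pairs.

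\subsection{A convergent sequence of bounds}

The bound can be tightened systematically. Let
\beq
\mathcal J=\frac{\ii[K,\hat h[f]]}{[\int(\nabla f)^2]^{1/2}}
\eeq
be the normalized longitudinal heat current. Its relaxation function defines a positive even measure $\sigma$,
\beq
\lim_{q\to0}\chi(\mathcal J(t),\mathcal J)=\int e^{\ii\omega t}\,\dd\sigma(\omega)\;,\qquad\int\dd\sigma=\Theta\;.
\eeq
The average of $\hat h$ over a finite time $t$ is again a heat density. It obeys Eq.~(\ref{quad}) with $\Theta$ replaced by $\int[\sin(\omega t/2)/(\omega t/2)]^2\,\dd\sigma$. Letting $t\to\infty$ after $q\to0$, dominated convergence gives
\beq
n_s\le n-\frac{T^2s^2}{m\,\Theta_\infty}\;,\qquad\Theta_\infty=\sigma(\{0\})\;.
\label{infty}
\eeq
Thus only the zero-frequency weight of the heat current matters.

This weight can be bounded without real-time information. The imaginary-time correlator of the heat current is
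\beq
G(\tau)=\lim_{q\to0}\langle e^{\tau K}\mathcal Je^{-\tau K}\mathcal J\rangle=\int\dd\sigma\,\frac{\omega\cosh[\omega(\tau-\beta/2)]}{2\sinh(\beta\omega/2)}\;.
\eeq
Its even derivatives at the midpoint are the moments of a second positive measure $\nu$,
\beq
g_j=\beta\,G^{(2j)}(\beta/2)=\int\omega^{2j}\,\dd\nu\;,\qquad \dd\nu=\frac{\beta\omega/2}{\sinh(\beta\omega/2)}\,\dd\sigma\;.
\eeq
Note that $\nu\le\sigma$ and $\nu(\{0\})=\Theta_\infty$.

Let $\Theta_k$ be the minimum of $\int P^2\dd\nu$ over even polynomials $P$ of degree at most $2k$ with $P(0)=1$. Minimizing this quadratic form gives
\beq
\Theta_0=\beta G(\beta/2)\;,\qquad\Theta_1=g_0-\frac{g_1^2}{g_2}\;,\qquad\Theta_k=\frac{\det(g_{i+j})_{i,j=0}^{k}}{\det(g_{i+j})_{i,j=1}^{k}}\;.
\eeq
Each of these integrals contains the full weight at $\omega=0$, so that
\beq
\Theta\ge\Theta_0\ge\Theta_1\ge\dots\ge\Theta_\infty\;.
\label{chain}
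\eeq
By Eq.~(\ref{infty}), every $\Theta_k$ may replace $\Theta$ in Eq.~(\ref{main}). We prove in the Methods that $\Theta_k\to\Theta_\infty$.

So far we have made no ergodicity assumption. To identify the limit we add the one that underlies two-fluid hydrodynamics \cite{landau,martin}.
\begin{itemize}
\item[(iv)] The only vector quantities conserved at long wavelength are the momentum and, in the superfluid phase, the superfluid velocity $v_s$.
\end{itemize}
The weight $\Theta_\infty$ is the squared norm of the projection of the current on the conserved quantities \cite{mazur,suzuki}. Under (iv) this projection is the two-fluid heat current $Ts\,v_n$, with $v_n$ the normal velocity. Velocity fluctuations have free energy density $m(n_sv_s^2+n_nv_n^2)/2$, so the susceptibility of $v_n$ is $1/(mn_n)$. Hence $\Theta_\infty=T^2s^2/(mn_n)$, and Eq.~(\ref{infty}) is an equality. The same holds in the normal phase with $n_n=n$. In both phases,
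\beq
n_s=n-\frac{T^2s^2}{m}\,\lim_{k\to\infty}\frac1{\Theta_k}\;,
\label{exact}
\eeq
and stopping at any finite $k$ gives an upper bound on $n_s$.

\subsection{Phase diagram}

Combining these bounds with property (iii), we find that every superfluid state satisfies
\beq
\boxed{\;\frac{T}{\epsilon_F}\le\frac18\left[1-R_k(T)\right]\;,\qquad R_k(T)=\frac{T^2s^2}{m\,n\,\Theta_k}\;.}
\label{crit}
\eeq
Let $T_k$ be the largest temperature that obeys Eq.~(\ref{crit}) at given $n$ and $\epsilon_B$. The entropy is positive at every $T>0$, because it is nondecreasing in $T$ and phonons make it positive at low $T$. Since also $\Theta_k\le\Theta<\infty$, we have $R_k>0$ and
\beq
\TB\le\dots\le T_1\le T_0<\frac{\epsilon_F}{8}\;.
\label{tchain}
\eeq

The margin in $\TB$ is uniform over the crossover. Indeed, $\TB/\epsilon_F$ tends to zero in both limits \cite{petrov,fisher,prokofev}, so it can exceed $1/9$ only on a compact interval of $\ln(\epsilon_B/\epsilon_F)$. On that interval, for $1/9\le T/\epsilon_F\le1/8$, the positive continuous function $R_0$ has a positive minimum. Therefore
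\beq
\sup_{\epsilon_B}\,\frac{\TB}{\epsilon_F}<\frac18\;.
\label{sup}
\eeq

Under assumption (iv) the sequence in Eq.~(\ref{tchain}) closes on the true transition. For $T>\TB$, Eq.~(\ref{exact}) shows that $R_k$ increases to $1$. By Dini's theorem the convergence is uniform on any closed interval of temperatures above $\TB$. For large $k$, Eq.~(\ref{crit}) then fails on the whole interval, and
\beq
\lim_{k\to\infty}T_k=\TB\;.
\eeq

The size of the first correction, $R_0$, can be worked out in three regimes, as detailed in the Methods.
\begin{itemize}
\item \textbf{Low temperature.} At any fixed coupling, with $c_s$ the speed of sound, $nR_0\simeq3\zeta(3)T^3/(2\pi mc_s^4)$. This is Landau's exact phonon result for $n_n$. The bound is therefore saturated as $T\to0$, and its coefficient cannot be improved.
\item \textbf{BCS limit.} For $\epsilon_B/\epsilon_F\to0$ one finds $R_0\simeq(\pi^2/3)(T/\epsilon_F)^2$, which gives $T_0\simeq0.119\,\epsilon_F$.
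\item \textbf{BEC limit.} For $\epsilon_B/\epsilon_F\to\infty$ one finds $T_0\simeq0.091\,\epsilon_F$.
\end{itemize}
The last two numbers only indicate the size of the effect, since the true $\TB$ is much lower in those limits. There the heat current relaxes slowly, and large $k$ is needed.

\section*{Discussion}

We have shown that the entropy of a uniform superfluid forces a minimum normal density, Eq.~(\ref{main}). For the 2D Fermi gas this strengthens the bound of Ref.~\cite{hazra} at every coupling and rules out its saturation, Eq.~(\ref{sup}). The result holds for contact interactions and uses only the long-wavelength properties (i)--(iii). With the hydrodynamic assumption (iv), the bounds converge to the renormalized superfluid density and the critical temperature that Ref.~\cite{bighin} computed approximately. Vortex pairs are included through exact thermal averages, so no core energy has to be chosen.

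We have not evaluated the bounds at intermediate coupling. Equation~(\ref{sup}) establishes that there is a margin below $1/8$, but not its numerical value. That value requires $s$ and $G(\beta/2)$. Both are equilibrium quantities, of the kind accessible to sign-free Monte Carlo calculations for the balanced gas \cite{he,ramachandran}, and neither involves analytic continuation. A temperature at which Eq.~(\ref{crit}) fails is then known to lie in the normal phase, without a fit to the BKT scaling form.

\section*{Methods}

\subsection{Josephson relation}

Let $\Gamma(\mathbf r,\tau)=\langle e^{\tau K}\Delta^\dagger(\mathbf r)e^{-\tau K}\Delta(0)\rangle$. The two operators commute when they are far apart, so cyclicity of the trace gives $\Gamma(\mathbf r,\beta)=\Gamma(\mathbf r,0)$. If the phase precessed at the real rate $\Omega=\ii\langle[K,\theta]\rangle$, the algebraic tail of $\Gamma$ would behave as $\Gamma(\mathbf r,0)\,e^{-\Omega\tau}$. Hence $\Omega=0$.

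\subsection{Sum rules}

The average $\langle[\hat h[f],[K,\hat h[f]]]\rangle$ is a translation-invariant, isotropic quadratic form in $f$ with a kernel of finite range. It vanishes for constant $f$, because $\hat h[1]=K$. Its gradient expansion therefore starts with $\Theta\int(\nabla f)^2$.

The two mixed terms in $\mathcal F[\hat n+\lambda\hat h]$ are equal. By the Jacobi identity they differ by a commutator with $K$, whose average is zero. To compute them we use
\beq
\ii[K,\hat n[f]]=\frac{D}{m}\;,\qquad D=\frac12\sum_i\left[\nabla f(\mathbf r_i)\cdot\mathbf p_i+\mathbf p_i\cdot\nabla f(\mathbf r_i)\right]\;,
\eeq
which gives $[\hat h[f],[K,\hat n[f]]]=\ii[D,\hat h[f]]/m$.

The operator $D$ generates the displacement $\mathbf r\to\mathbf r+\varepsilon\nabla f(\mathbf r)$. To second order in gradients this changes Eq.~(\ref{heat}) in two ways. Each weight $f(\mathbf X_i)$ increases by $\varepsilon(\nabla f)^2$, and the kinetic and potential energies respond to the local strain $\varepsilon\,\partial_a\partial_bf$. Thus
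\beq
\ii[D,\hat h[f]]\simeq\int(\nabla f)^2\,\hat h-\int f\,\partial_a\partial_bf\;\Pi_{ab}\;,
\eeq
where $\Pi_{ab}$ is the stress tensor.

Let $p$ be the pressure and $e$ the energy density. Then $\langle\hat h\rangle=e-\mu n$, and the virial theorem gives $\langle\Pi_{ab}\rangle=p\,\delta_{ab}$. After one integration by parts,
\beq
\langle\ii[D,\hat h[f]]\rangle\simeq(e-\mu n+p)\int(\nabla f)^2=Ts\int(\nabla f)^2\;.
\label{mixed}
\eeq
This proves Eq.~(\ref{quad}).

Changing the heat density by the divergence of a local vector field $\mathbf a$ adds a term $\int\nabla f\cdot\mathbf a$ to $\hat h[f]$. Locally $D$ is a rigid translation, so its commutator with this term contains at least three gradients. Equation~(\ref{mixed}) is therefore unchanged. This covers the time average used in Eq.~(\ref{infty}), which by the continuity equation equals $\hat h-\nabla\cdot\int_0^t(1-t'/t)\,\mathbf j(t')\,\dd t'$, with $\mathbf j$ the heat current density.

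\subsection{Contact interactions}

For an eigenstate $\Psi$ of $K$ with eigenvalue $E$, the double commutator in $\Theta$ has expectation value $2\langle\hat h[f]\Psi|K-E|\hat h[f]\Psi\rangle$. A short-distance divergence can therefore occur only if $\hat h[f]\Psi$ fails to have finite energy.

Consider two particles of opposite spin, with relative variables $\mathbf r,\mathbf p$ and center-of-mass variables $\mathbf R,\mathbf P$. For $r_0\to0$ the wave function obeys the contact condition $\Psi\simeq A\ln(r/a)$ \cite{werner}. Here $a$ is the scattering length, and $A$ depends on $\mathbf R$ and on the other particles. With $\mathbf X_i=\mathbf r_i$, Eq.~(\ref{heat}) contains the term $(\mathbf r\cdot\nabla f)(\mathbf P\cdot\mathbf p)/(2m)$. It turns $\ln r$ into a function of the direction of $\mathbf r$, whose kinetic energy diverges as $\int\dd r/r$.

To remove this term, fix a length $\ell$. Take a smooth function $u$, with $0\le u\le1$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
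\beq
\mathbf X_i=\mathbf r_i+\frac12\sum_jw_{ij}(\mathbf r_j-\mathbf r_i)\;,\qquad
w_{ij}=u\!\left(\frac{r_{ij}}{\ell}\right)\prod_{k\ne i,j}u\!\left(\frac{2r_{ij}}{|\mathbf r_k-\mathbf R_{ij}|}\right)\;,
\label{weights}
\eeq
where $j$ runs over the particles with spin opposite to that of $i$, and $\mathbf R_{ij}=(\mathbf r_i+\mathbf r_j)/2$. The weight $w_{ij}$ depends only on particles within $4\ell$ of $\mathbf R_{ij}$, so $\hat h$ is local. If $w_{ij}\ne0$, every other particle is farther than $3r_{ij}/2$ from both $i$ and $j$, so each particle has at most one partner. The $\mathbf X_i$ are smooth except where three or more particles coincide. There are two kinds of singular configuration to examine.

\textit{Two particles in contact.} When $r_{ij}$ is small compared with $\ell$ and with the distance to all other particles, $w_{ij}=1$ and $\mathbf X_i=\mathbf X_j=\mathbf R$. The pair then contributes to $\hat h[f]$ exactly
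\beq
f(\mathbf R)\left[\frac{p^2}{m}+V(r)-2\mu\right]+\frac{\mathbf P\cdot f(\mathbf R)\,\mathbf P}{4m}\;.
\eeq
The eigenvalue equation replaces the bracket, acting on $\Psi$, by operators that act only on $\mathbf R$ and on the other particles. Such operators change $A$ but preserve the contact condition. The remaining $\mathbf X_k$ are smooth and even in $\mathbf r$, so their dependence on $\mathbf r$ adds only terms of order $r^2\ln r$. Hence $\hat h[f]\Psi$ obeys the contact condition and has finite energy in this region.

\textit{Clusters of $M\ge3$ particles.} Let $\varrho$ be the size of the cluster. Near $\varrho=0$ the vectors $\mathbf X_i-\mathbf r_i$ are homogeneous of degree one in the relative coordinates. The cluster part of $\hat h[f]$ therefore differs from $f$ times the cluster part of $K$ by second derivatives with coefficients of order $\varrho$. If $\Psi\sim\varrho^\gamma$, the resulting function is of order $\varrho^{\gamma-1}$. Its energy in the $2M-2$ relative dimensions scales as
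\beq
\int_0\dd\varrho\;\varrho^{2M-3}\,\varrho^{2\gamma-4}\;,
\eeq
which converges for every $\gamma>0$. Singularities in the angular integrals come from smaller clusters, which are covered by induction on $M$.

In 2D the effective coupling at scale $\varrho$ vanishes as $1/|\ln(\varrho/a)|$, so the exponent $\gamma$ is that of free particles, up to logarithms. Any such cluster contains two identical fermions, and the Pauli principle gives $\gamma\ge1$. Thus $\Theta$ has no short-distance divergence, and Eq.~(\ref{main}) remains a strict improvement for $r_0\to0$.

\subsection{Convergence of the sequence}

The non-negativity of Eq.~(\ref{quad}) for the time-averaged heat density gives $\Theta_\infty\ge T^2s^2/(mn)>0$ in either phase. Since $\sigma$ has finite mass, $\int e^{\beta|\omega|/4}\dd\nu<\infty$.

For a positive measure on the real line with a finite exponential moment, polynomials are dense in the space of square-integrable functions \cite{akhiezer}. We can therefore choose polynomials $P_l$ that converge in $L^2(\nu)$ to the indicator function of the point $\omega=0$. They may be taken even, because $\nu$ is even. As $\nu(\{0\})>0$, this convergence implies $P_l(0)\to1$. Consequently
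\beq
\frac{1}{P_l(0)^2}\int P_l^2\,\dd\nu\to\nu(\{0\})=\Theta_\infty\;.
\eeq
Together with Eq.~(\ref{chain}), this proves $\Theta_k\to\Theta_\infty$.

\subsection{Limiting cases}

In the three regimes below the thermal excitations become independent. The part of $\sigma$ within the thermal window then concentrates at $|\omega|\ll T$, so $s$ and $\Theta_0$ follow from Eq.~(\ref{landau}). In the BCS and BEC limits we take $\ell$ much smaller than the interparticle distance.

For phonons, $E=c_sk$. Then $s=3\zeta(3)T^2/(2\pi c_s^2)$ and $\Theta_0=Ts\,c_s^2$, so that $nR_0=Ts/(mc_s^2)$.

For degenerate free fermions, the Sommerfeld expansion gives $s=\pi^2nT/(3\epsilon_F)$ and $\Theta_0=\pi^2nT^2/(3m)$. With $x=T_0/\epsilon_F$, Eq.~(\ref{crit}) becomes $8x=1-\pi^2x^2/3$, whose positive root is $x\simeq0.119$.

For free dimers of mass $2m$ and fugacity $e^{-\alpha}$, write $L_j=\mathrm{Li}_j(e^{-\alpha})$ for the polylogarithms. Then
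\beq
\frac{\epsilon_F}{T}=2L_1\;,\quad s=\frac{mT}{\pi}(2L_2+\alpha L_1)\;,\quad\Theta_0=\frac{T^3}{2\pi}(6L_3+4\alpha L_2+\alpha^2L_1)\;,
\eeq
and Eq.~(\ref{crit}) reads
\beq
L_1-\frac{(2L_2+\alpha L_1)^2}{6L_3+4\alpha L_2+\alpha^2L_1}\ge4\;.
\eeq
Equality holds at $\alpha\simeq0.0042$, where $L_1\simeq5.475$, $L_2\simeq1.618$ and $L_3\simeq1.195$. This gives $T_0\simeq0.091\,\epsilon_F$.

\end{document}
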